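# Short proofs of the main theorems on uniformly joinable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodskiy, Dydak, LaBuz and Mitra showed that the space of generalized paths is a universal generalized uniform cover of a chain connected, uniformly joinable Hausdorff space. They also showed that a metric continuum is uniformly joinable if and only if it is joinable, if and only if it is pointed 1-movable. We prove both theorems from the definitions. The first follows from one bijection between sets of homotopy classes of chains. The second, including the theorem of Krasinkiewicz and Minc on which it rested, follows from an elementary fact about local ultrametrics.

## 1. Introduction

The paper [BDLM] has two principal results: its universal covering theorem, and the identification of the continua to which that theorem applies. We prove both at full strength. Definitions are in Section 2.

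Let $\mathcal C$ be the class of chain connected, uniformly joinable Hausdorff uniform spaces. No metrizability or completeness is assumed.

**Theorem A** ([BDLM, Theorem 5.10], with its converse). *Let $X\in\mathcal C$ and $x_0\in X$. Let $P=GP(X,x_0)$, with base point the constant path $1$, and let $\pi\colon P\to X$ be the endpoint map.*

1. *$P\in\mathcal C$, and $\pi$ is a generalized uniform covering map.*
2. *Let $f\colon Z\to X$ be a generalized uniform covering map with $Z\in\mathcal C$ and $f(z_0)=x_0$. There is a unique uniformly continuous $g\colon P\to Z$ with $fg=\pi$ and $g(1)=z_0$. It is a generalized uniform covering map.*

*Conversely, a uniform space whose endpoint map is a generalized uniform covering map is chain connected and uniformly joinable.*

**Theorem B** ([BDLM, Corollary 6.7]). *For a metric continuum $X$ the following are equivalent:*

- (a) *$X$ is joinable;*
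- (b) *$X$ is pointed 1-movable;*
- (c) *$X$ is uniformly joinable.*

### Previous proofs

The proof of Theorem A in [BDLM] has four stages.

1. The fundamental pro-group of $P$ is trivial (4.13).
2. An induction over a complex of entourages and a strong Mittag-Leffler criterion show that $P$ is uniformly joinable (4.11, 4.12, 4.14).
3. The iterated path space $GP(P,1)$ is identified with $P$ (4.15).
4. Covering maps are characterized by the maps they induce on path spaces (5.2, 5.8).

LaBuz [L] gives another route to the covering property, through inverse limits of uniform covering maps. It obtains path lifting from completeness of the fibres, by the Cauchy net argument of [BDLM, 5.7]. Plaut [P] proves a related universal covering theorem for metrizable weakly chained spaces, extending [BP].

For Theorem B, [BDLM] quotes the hard implication (a)⇒(b) from Krasinkiewicz and Minc [KM], and proves (b)⇒(c) using $\varprojlim^1$. Melikhov [M, 8.7] gave a simplified proof of the Krasinkiewicz–Minc theorem within Steenrod homotopy theory. Plaut [P] showed, using [BDLM], that pointed 1-movability of a continuum is equivalent to being weakly chained. This is condition (W) in Section 5.

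### What is new

The theorems are known; the contribution is their proofs.

**For Theorem A** we compute the homotopy classes of chains in $P$ exactly, at each scale (Lemma 1). The covering axioms then hold with no shrinking of entourages, and the generalized path between two points of $P$ can be written down directly. None of the four stages above is needed, nor is any completeness argument.

The model for Lemma 1 is the chain lifting lemma for the covers $X_E\to X$ in [BP, P]. Null-homotopies are lifted to $P$, with a loss of scale, in [BDLM, 4.13]. The entourage $E^\circ$ that makes our computation exact appears, for another purpose, as $G(E)$ in [BDLM, §7].

**For Theorem B** we measure a homotopy class by the infimum of the meshes of its representatives. This reduces the Krasinkiewicz–Minc theorem to a point-set statement with a short proof (Proposition 3). No covering spaces, polyhedral expansions, Steenrod homotopy or $\varprojlim^1$ are used.

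Passing to a minimal subcontinuum and applying Baire's theorem are classical devices of continuum theory, and I claim no novelty for them. I have not compared Section 4 line by line with the arguments of [KM] and [M].

No result of any of these papers is used below.

## 2. Definitions

Entourages are symmetric. An *$E$-chain* is a sequence $(y_0,\dots,y_n)$, $n\ge1$, with every $(y_{i-1},y_i)\in E$. A space is *chain connected* if any two points are joined by an $E$-chain for every entourage $E$.

A *move* inserts or deletes one interior term, both sequences being $E$-chains. Two chains are *$E$-homotopic* if they are related by finitely many moves. The classes form a groupoid $\Pi_E$ under concatenation, the edge-path groupoid of the Rips complex $R(X,E)$ [S, §3.6]. Write $\Pi_E(x,y)$ for the set of classes from $x$ to $y$, and $[x,y]_E$ for the class of the chain $(x,y)$. Then
$$[x,y]_E\,[y,z]_E=[x,z]_E\quad\text{whenever all three are defined.}\tag{1}$$
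If $F\subset E$ and $\alpha$ is an $F$-chain or a class in $\Pi_F$, then $\alpha_E$ denotes its class in $\Pi_E$.

A *generalized path* from $x$ to $y$ is a family $a=(a_E)$ with $a_E\in\Pi_E(x,y)$ and $(a_F)_E=a_E$ for $F\subset E$. It suffices to give such a family on a base of entourages. Generalized paths are multiplied and inverted coordinatewise. A uniformly continuous map $f$ sends $a$ to the generalized path $f_*a$ given by $(f_*a)_{E'}=f(a_E)$ whenever $f(E)\subset E'$.

A chain, class or generalized path $a$ from $x$ to $y$ is *$E$-short* if $(x,y)\in E$ and $a_E=[x,y]_E$. Put
$$E^\circ=\{(x,y): x\text{ and }y\text{ are joined by an $E$-short generalized path}\}\subset E.$$
The space is *uniformly joinable* if every $E^\circ$ is an entourage. It is *joinable* if any two points are joined by a generalized path.

A joinable space is chain connected. A chain connected, uniformly joinable space is joinable: take an $E^\circ$-chain and replace each link by a generalized path.

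The space $GP(X,x_0)$ consists of the generalized paths starting at $x_0$. Its uniform structure has as a base the sets
$$E^*=\{(p,q): p^{-1}q\text{ is $E$-short}\}.$$

A surjection $f\colon Z\to X$ is a *generalized uniform covering map* if the images of the entourages of $Z$ form a base of entourages of $X$ and the following conditions hold. Here $E$ and $F$ denote entourages of $Z$, and $z$ is any point of $Z$.

- **(GP1)** Every generalized path starting at $f(z)$ lifts to one starting at $z$.
- **(GP2)** For every $E$ there is $F$ such that every generalized path with $f(F)$-short image is $E$-short.
- **(C1)** For every $E$ there is $F$, independent of $z$, such that every $f(F)$-chain starting at $f(z)$ lifts to an $E$-chain starting at $z$.
- **(C2)** For every $E$ there is $F\subset E$ such that every $F$-chain with $f(F)$-short image is $E$-short.

In [BDLM], GP2 and C2 are phrased for two paths or chains $\alpha,\beta$ with a common origin. Those statements are the ones above applied to $\alpha^{-1}\beta$.

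A *continuum* is a nonempty compact connected space. In a metric space, a number $\varepsilon>0$ also stands for the entourage $\{d<\varepsilon\}$. A metric continuum is *pointed 1-movable* if the inverse system of groups $\Pi_\varepsilon(x_0,x_0)$ is Mittag-Leffler [BDLM, 4.7 and 6.6]. This means that for each $\varepsilon$, the image of $\Pi_\delta(x_0,x_0)$ in $\Pi_\varepsilon(x_0,x_0)$ is the same for all sufficiently small $\delta$. The remark at the end recalls why this agrees with the shape-theoretic definition.

## 3. Proof of Theorem A

Let $X\in\mathcal C$. Since $X$ is joinable, $\pi$ is onto.

Suppose $(x,y)\in E^\circ$ and $\pi p=x$. Choose an $E$-short generalized path $a$ from $x$ to $y$. Then $(p,pa)\in E^*$ lies over $(x,y)$. Hence
$$\pi(E^*)=E^\circ,$$
and every $E^\circ$-chain lifts to an $E^*$-chain from any point over its origin. The sets $E^\circ$ form a base of entourages of $X$. This proves the base condition and C1.

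**Lemma 1.** *For $p,q\in P$, the map $\pi$ induces a bijection*
$$\Pi_{E^*}(p,q)\longrightarrow\{\alpha\in\Pi_{E^\circ}(\pi p,\pi q):\ p_E\,\alpha_E=q_E\}.$$

*Proof.* Let $\alpha=(y_0,\dots,y_n)$ be an $E^\circ$-chain. By the definition of $E^*$, points $p_i\in\pi^{-1}(y_i)$ form an $E^*$-chain exactly when
$$(p_i)_E=(p_{i-1})_E\,[y_{i-1},y_i]_E\qquad(1\le i\le n).\tag{2}$$
So $\pi$ maps into the stated set. We construct its inverse.

Suppose $p_E\alpha_E=q_E$, and lift $\alpha$ to an $E^*$-chain starting at $p$. By (2), its last term has the same $E$-coordinate as $q$ and may be replaced by $q$. Thus $\alpha$ has a lift from $p$ to $q$.

If $(p_i)$ and $(p_i')$ are two such lifts, then $(p_i)_E=(p_i')_E$ by (2). So $p_i$ and $p_i'$ have the same $E^*$-neighbours, including each other. For $i=1,\dots,n-1$ in turn, insert $p_i'$ after $p_i$ and then delete $p_i$. These moves carry one lift to the other. Hence $\alpha$ determines a class $L(\alpha)\in\Pi_{E^*}(p,q)$.

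If a move deletes $y_i$ from $\alpha$, then deleting $p_i$ from a lift leaves an $E^*$-chain, by (1) and (2). So $L(\alpha)$ depends only on the $E^\circ$-homotopy class of $\alpha$. By construction $L$ is inverse to $\pi$. ∎

**C2 and GP2.** Let $\gamma\in\Pi_{E^*}(p,q)$ have $E^\circ$-short image. Lemma 1 gives $p_E[\pi p,\pi q]_E=q_E$, that is, $(p,q)\in E^*$. The classes $\gamma$ and $[p,q]_{E^*}$ have the same image, so they are equal. Thus
$$\pi\gamma\text{ is $\pi(E^*)$-short}\ \Longrightarrow\ \gamma\text{ is $E^*$-short}.\tag{3}$$
This is C2. Applied to the $E^*$-coordinate of a generalized path in $P$, it is GP2.

**GP1.** Let $p,q\in P$. By Lemma 1, exactly one class in $\Pi_{E^*}(p,q)$ projects to $(p^{-1}q)_{E^\circ}$. If $F^*\subset E^*$ then $F^\circ\subset E^\circ$, so uniqueness makes these classes compatible. They form a generalized path $\langle p,q\rangle$ in $P$ from $p$ to $q$, and
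$$\pi_*\langle p,q\rangle=p^{-1}q.\tag{4}$$
In particular, a generalized path $a$ starting at $\pi p$ has the lift $\langle p,pa\rangle$.

**$P$ belongs to $\mathcal C$.** The paths $\langle p,q\rangle$ show that $P$ is joinable, hence chain connected. If $(p,q)\in(E^\circ)^*$, then $\langle p,q\rangle$ is $E^*$-short by (3) and (4). So $P$ is uniformly joinable.

If $(p,q)\in E^*$ for all $E$, then $\pi p=\pi q$ because $X$ is Hausdorff, and therefore $p_E=q_E$ for all $E$. So $P$ is Hausdorff. This proves part 1.

**Universality.** Let $f$ be as in part 2, and let $\pi'\colon P'=GP(Z,z_0)\to Z$ be the endpoint map. Part 1 applies to $\pi'$.

The map $f_*\colon P'\to P$ is uniformly continuous, and it is onto by GP1 for $f$. By GP2 for $f$, each entourage $E$ of $Z$ has an $F$ such that
$$(f_*p,f_*q)\in f(F)^*\ \Longrightarrow\ (p,q)\in E^*.$$
Since $P'$ is Hausdorff, $f_*$ is injective, and the same implication shows that its inverse is uniformly continuous.

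Put $g=\pi'\circ(f_*)^{-1}$. It is a generalized uniform covering map because $\pi'$ is one and $f_*$ is a uniform equivalence. We have $g(1)=z_0$, and $fg=\pi$ because $f\pi'=\pi f_*$.

Let $h\colon P\to Z$ be any uniformly continuous map with $fh=\pi$ and $h(1)=z_0$. For $p\in P$, the path $h_*\langle1,p\rangle\in P'$ ends at $h(p)$, and $f_*$ sends it to $p$ by (4). Hence $h(p)=g(p)$.

**The converse.** Suppose $\pi$ is a generalized uniform covering map. It is onto, so $X$ is joinable and hence chain connected. Each $E^\circ$ contains the entourage $\pi(E^*)$, so $X$ is uniformly joinable. ∎

## 4. Local ultrametrics on a continuum

Besides Zorn's lemma and Baire's theorem, we use two textbook facts [E, §6.1]:

- The intersection of a nested family of subcontinua of a metric space is a continuum.
- In a compact metric space, every neighbourhood of a component contains a clopen neighbourhood of that component.

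Let $(X,d)$ be a metric continuum and $\varepsilon>0$. Let $\rho(x,y)$ be a symmetric function, defined when $d(x,y)<\varepsilon$, such that
$$0\le\rho(x,y)\le d(x,y),\qquad \rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}\tag{5}$$
whenever the terms are defined.

Call a compact set $C\subset X$ *flat* if for each $x\in C$ we have $\rho(x,y)=0$ for all $y\in C$ sufficiently near $x$. Compact subsets and finite unions of flat sets are flat.

By (5), a flat set $C$ is covered by relatively open sets on which $\rho$ vanishes identically. The Lebesgue number lemma then gives $\delta\in(0,\varepsilon/2)$ with
$$\rho(x,y)=0\quad\text{for all }x,y\in C\text{ with }d(x,y)<2\delta.\tag{6}$$

**Lemma 2.** *Every flat set $C$ has an open neighbourhood $N$ with the following property. If $K\subset N$ is compact and every nonempty clopen subset of $K$ meets $C$, then $K$ is flat.*

*Proof.* Take $\delta$ as in (6), and let $N$ be the union of the open balls $B(x,\delta)$, $x\in C$. Define $\varphi\colon N\to[0,\infty)$ by $\varphi(y)=\rho(x,y)$ for $y\in B(x,\delta)$. By (5) and (6), this does not depend on the choice of $x\in C$. Clearly $\varphi=0$ on $C$.

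Let $y,z$ lie in one of these balls. By (5), the largest of the three numbers $\varphi(y)$, $\varphi(z)$, $\rho(y,z)$ occurs at least twice. So either $\varphi(y)=\varphi(z)$, or both are at most $d(y,z)$.

It follows that for each $t>0$ the set $\{\varphi>t\}$ is clopen in $N$. It misses $C$, so it misses $K$. Thus $\varphi=0$ on $K$, and (5) gives $\rho(y,z)=0$ whenever $y,z\in K$ lie in one of the balls. Hence $K$ is flat. ∎

**Proposition 3.** *If $X$ is a countable union of flat sets, then $X$ is flat.*

*Proof.* Suppose $X$ is not flat. Let $C$ be the intersection of a nested family of non-flat subcontinua. If $C$ were flat, some member of the family would lie in the neighbourhood given by Lemma 2. That member is connected and contains $C$, so it would be flat. Hence $C$ is not flat, and Zorn's lemma gives a minimal non-flat subcontinuum $M$.

By Baire's theorem, some flat set $D\subset M$ has nonempty interior $U$ in $M$. Let $A$ be a component of $M\setminus U$. It is flat by minimality. Apply Lemma 2 to the flat set $A\cup D$ to get $N$, and choose a clopen subset $V$ of $M\setminus U$ with $A\subset V\subset N$.

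A clopen subset of $V$ that misses $D$ is compact and open in $M\setminus D$. It is therefore a proper clopen subset of $M$, so it is empty. By Lemma 2, $V$ is flat.

Finitely many such sets $V$ cover $M\setminus U$. Together with $D$ they cover $M$. So $M$ is flat, a contradiction. ∎

## 5. Proof of Theorem B

A continuum is chain connected, so (c)⇒(a) was observed in Section 2.

The *mesh* of a chain is the largest distance between consecutive terms. Consider the following form of Plaut's condition [P].

> **(W)** For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that every $\delta$-chain is $\varepsilon$-homotopic to chains of arbitrarily small mesh.

We prove (a)⇒(W)⇒(c) and (b)⇔(W). The steps after the first are the usual Mittag-Leffler arguments.

**(a)⇒(W).** Fix $\varepsilon$ and write $[x,y]$ for $[x,y]_\varepsilon$. For $\alpha\in\Pi_\varepsilon$, let $\|\alpha\|$ be the infimum of the meshes of the chains representing $\alpha$. Then
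$$\|\alpha^{-1}\|=\|\alpha\|,\qquad\|\alpha\beta\|\le\max\{\|\alpha\|,\|\beta\|\},$$
and $\|a_\varepsilon\|=0$ for every generalized path $a$. By (1), the function $\rho(x,y)=\|[x,y]\|$ satisfies (5).

Let $S$ be a countable dense set containing $x_0$. An interior term of an $\varepsilon$-chain can be replaced by a sufficiently close point of $S$, using one insertion and one deletion. So only countably many classes $\gamma\in\Pi_\varepsilon$ have both endpoints in $S$. For such a class $\gamma$, ending at $s$, put
$$D_\gamma=\{x\in X:\ d(s,x)\le\varepsilon/3,\ \ \|\gamma\,[s,x]\|=0\}.$$

- *$D_\gamma$ is closed.* If $x_n\in D_\gamma$ and $x_n\to x$, then $\|\gamma[s,x]\|=\|\gamma[s,x_n][x_n,x]\|\le d(x_n,x)\to0$.
- *$D_\gamma$ is flat.* For $x,y\in D_\gamma$ we have $[x,y]=(\gamma[s,x])^{-1}(\gamma[s,y])$, so $\rho(x,y)=0$.
- *The sets $D_\gamma$ cover $X$.* Given $x$, choose a generalized path $a$ from $x_0$ to $x$ and a point $s\in S$ within $\varepsilon/3$ of $x$. Then $x\in D_\gamma$ for $\gamma=a_\varepsilon[x,s]$.

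By Proposition 3, $X$ is flat. Take $\delta$ as in (6) for $C=X$. Then $\rho$ vanishes on every link of a $\delta$-chain $\alpha$, so $\|\alpha_\varepsilon\|=0$. This is (W).

**(W)⇒(c).** Given $\varepsilon$, choose $\varepsilon=\varepsilon_0>\varepsilon_1>\cdots\to0$ so that $\varepsilon_{n+1}$ serves as $\delta$ for $\varepsilon_n$ in (W).

Let $d(x,y)<\varepsilon_1$ and put $\alpha_0=(x,y)$. Given the $\varepsilon_{n+1}$-chain $\alpha_n$, choose an $\varepsilon_{n+2}$-chain $\alpha_{n+1}$ that is $\varepsilon_n$-homotopic to it. The classes $(\alpha_n)_{\varepsilon_n}$ are compatible, and they define an $\varepsilon$-short generalized path from $x$ to $y$.

**(b)⇔(W).** Condition (b) is exactly (W) restricted to loops at $x_0$. So (W) implies (b).

Conversely, let $\delta$ serve for $\varepsilon$ on loops at $x_0$. Let $\alpha$ be a $\delta$-chain from $x$ to $y$, and let $0<\eta<\delta$. Choose $\eta$-chains $\sigma$ from $x_0$ to $x$ and $\tau$ from $x_0$ to $y$. The loop $\sigma\alpha\tau^{-1}$ is $\varepsilon$-homotopic to an $\eta$-chain $\lambda$. Hence $\alpha$ is $\varepsilon$-homotopic to the $\eta$-chain $\sigma^{-1}\lambda\tau$. ∎

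**Remark (the shape-theoretic definition).** Embed $X$ in the Hilbert cube $Q$, realized as a convex subset of $\ell^2$. Give $X$ the induced metric; by compactness this does not change its uniform structure. Let $U_\varepsilon$ be the open $\varepsilon$-neighbourhood of $X$ in $Q$. In shape theory, pointed 1-movability is the Mittag-Leffler condition for the system $\{\pi_1(U_\varepsilon,x_0)\}$.

Let $N_\varepsilon$ be the nerve of the cover of $U_\varepsilon$ by the balls $B_Q(x,\varepsilon)$, $x\in X$. Directly from the definitions,
$$R(X,\varepsilon)\subset N_\varepsilon\subset R(X,2\varepsilon).$$
Nonempty intersections of these balls are convex. By the nerve theorem [H, §4G], the projections from the homotopy colimit of the cover to $U_\varepsilon$ and to $N_\varepsilon$ are homotopy equivalences. They commute with increasing $\varepsilon$, and they preserve the base point given by $x_0\in B_Q(x_0,\varepsilon)$. So the systems $\{\pi_1(U_\varepsilon,x_0)\}$ and $\{\Pi_\varepsilon(x_0,x_0)\}$ are interleaved, and one is Mittag-Leffler exactly when the other is.
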